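# Least Squeezing for Non-Abelian Berry and Pancharatnam Phases of Optical and Atomic Systems

Claude

*Autonomous unpublished manuscript*

**Abstract** The relation between the Lorentz-group phase and the length of its circuit is extended to any number of modes. A lower bound on the length of a path with given non-abelian holonomy is proved for every symmetric space of noncompact type, for cyclic and for noncyclic evolution. For multimode squeezing and for linear dichroism the bound is shown to be the exact minimum. The least total squeezing that produces a unitary with eigenphases $\theta_j$ is $[\sum_j|\theta_j|(|\theta_j|+2\pi)]^{1/2}$ for a Berry phase and $[\sum_j|\theta_j|(|\theta_j|+\pi)]^{1/2}$ for a Pancharatnam phase. The optimal protocols are given and are generically unique up to symmetry. A sharp bound is also derived for $n$-level atoms driven by a Hamiltonian of zero mean.

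## 1 Introduction

The phases of Berry [1] and Pancharatnam [2] depend only on the path followed by a state. The review of Ben-Aryeh [3] describes them as areas. For an $n$-level atom the area is measured by the Kähler form of projective space, and an open path is first closed by a geodesic [4]. For the Lorentz group the area lies on a hyperboloid. This last phase was proposed for a squeezed mode by Chiao and Jordan [5] and was realized with partial polarizers by Kitano and Yabuzaki [6].

With several modes the phase becomes a matrix [7], and it is no longer given by an area. One can still ask for the shortest circuit that produces it. This is the *isoholonomic problem* of Montgomery [8].

Most work on this problem concerns compact groups. Extremal loops of subspaces were constructed by Tanimura, Nakahara and Hayashi [9]. Hörnedal and Sönnerborn [10] derived the bound $\theta(2\pi-\theta)$ for the squared length of a loop of states. Sönnerborn [11] extended it to gates and to isospectral mixed states, and showed that it is tight when there are enough auxiliary levels. Impens and Guéry-Odelin [12] bound the holonomy by a surface integral of the curvature. Bauer, Han and Yang [13] obtained the leading behaviour of the minimal length near the identity.

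For noncompact groups, the exact solutions known to us are in rank one. The group $SL(2,\mathbb R)\cong SU(1,1)$ was treated by Boscain and Rossi [14], its universal cover by Grong and Vasil'ev [15], and the Lorentz groups by Berestovskii and Zubareva [16]. In higher rank the extremal paths are explicit [17,18], but this does not tell which of them is shortest. The higher-rank problem arises in the covariance-modulated transport of Burger et al. [19]. It also underlies the factorization of rotations into positive matrices studied by Abdelgalil and Georgiou [20].

In the present paper we prove the following. Let $\dot g=gP(t)$ and $g(0)=1$, where $P(t)$ is Hermitian of any size, and let $k$ be the unitary polar factor of $g(1)$. Then

$$\Big(\int_0^1\|P\|_2\,dt\Big)^2\ \ge\ \|\log k\|_2^2+\omega\,\|\log k\|_1 . \tag{1.1}$$

The norms are the Hilbert–Schmidt and trace norms, and $\log$ is the principal logarithm. The constant is $\omega=\pi$ for an arbitrary path and $\omega=2\pi$ when $g(1)$ is unitary.

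For $SU(1,1)$, (1.1) with $\omega=2\pi$ reduces to the isoperimetric inequality of the hyperbolic plane. We obtain (1.1) from a stronger inequality valid for all noncompact semisimple groups. We then show that it gives the exact minimum for every holonomy in $Sp(2n,\mathbb R)$ and $SL(n,\mathbb R)$. These groups are the many-mode versions of the systems in [5] and [6].

The proof uses two known tools: the form of the extremals [17,18] and the convexity theorem for moment maps [21]. The new step is to combine them on the centralizer of an element determined by the boundary conditions. On this centralizer the relevant frequencies are separated from zero by $\omega$.

The paper is arranged as follows. Chapter 2 collects the geometry in two Sections: (2.1) Paths, holonomy and weights; (2.2) Projection of an elliptic orbit. Chapter 3 gives the general theory in four Sections: (3.1) Stationary paths; (3.2) The inequality; (3.3) Exact minima; (3.4) Uniqueness. Chapter 4 treats (4.1) squeezed light, (4.2) partial polarizers and (4.3) $n$-level atoms. Chapter 5 summarizes the results and their limits.

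## Chapter 2. Basic Geometry of Noncompact Groups

### 2.1 Paths, Holonomy and Weights

Let $\mathfrak g$ be a real semisimple Lie algebra with no compact ideal. We realize it by complex matrices so that it is closed under $X\mapsto X^\dagger$. Then $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with $\mathfrak k$ anti-Hermitian and $\mathfrak p$ Hermitian. We put

$$\langle X,Y\rangle={\rm Re\,tr}\,X^\dagger Y,\qquad |X|^2=\langle X,X\rangle,\qquad B(X,Y)={\rm Re\,tr}\,XY . \tag{2.1}$$

The form $B$ is invariant. It equals $\langle\,,\rangle$ on $\mathfrak p$ and $-\langle\,,\rangle$ on $\mathfrak k$, and $B(\mathfrak k,\mathfrak p)=0$.

Let $G$ be any connected Lie group with algebra $\mathfrak g$, covering groups included. Let $K$ be its connected subgroup with algebra $\mathfrak k$. We use the following standard facts [22]:

a. Each $g\in G$ has a unique *polar decomposition* $g=e^{S}\kappa(g)$, with $S\in\mathfrak p$ and $\kappa(g)\in K$ depending smoothly on $g$. The set $\exp\mathfrak p$ contains $e^Ze^Qe^Z$ for all $Z,Q\in\mathfrak p$.

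b. ${\rm Ad}\,K$ is compact. Fix a maximal abelian subalgebra $\mathfrak t\subset\mathfrak k$. Every element of $\mathfrak k$ is $K$-conjugate into $\mathfrak t$, and every element of $K$ is conjugate into $\exp\mathfrak t$.

c. $G/K$ is complete, simply connected and nonpositively curved. Hence a group of isometries with a bounded orbit has a fixed point.

A *path* is a solution of

$$\dot g=gP(t),\qquad g(0)=1,\qquad P(t)\in\mathfrak p,\qquad 0\le t\le1, \tag{2.2}$$

with $P$ integrable. Its *length* is $L=\int|P|\,dt$ and its *energy* is $E=\int|P|^2dt$. After reparametrization to constant speed, $E=L^2$.

The *holonomy* of the path is $k=\kappa(g(1))$. The path is *cyclic* if $g(1)\in K$. Equation (2.2) is parallel transport along the curve $g(t)K$ in $G/K$, so for a cyclic path $k$ is the non-abelian Berry phase. For an open path, $k$ is the holonomy obtained after closing the curve by a geodesic. This is the non-abelian Pancharatnam phase (compare [4,23]).

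Under $\mathfrak t$, the space $\mathfrak p$ splits orthogonally into a fixed part and planes $\mathfrak p_\beta$. On $\mathfrak p_\beta$ the element $\tau\in\mathfrak t$ generates a rotation with angular velocity $\langle\beta,\tau\rangle$. The nonzero vectors $\pm\beta\in\mathfrak t$ are the *weights* of $\mathfrak p$. They span $\mathfrak t$, because the elements of $\mathfrak k$ commuting with $\mathfrak p$ form a compact ideal. Therefore

$$\nu(\mu)=\min\Big\{\sum_\beta n_\beta:\ \mu=\sum_\beta n_\beta\beta,\ n_\beta\ge0\Big\} \tag{2.3}$$

is a norm on $\mathfrak t$. For $k\in K$ we define

$$F_\omega(k)=\min\big\{|\mu|^2+2\omega\,\nu(\mu):\ \mu\in\mathfrak t,\ e^\mu\text{ is conjugate to }k\text{ in }K\big\}. \tag{2.4}$$

This function is lower semicontinuous. Indeed, along a sequence $k_m\to k$ with bounded values, both the minimizing $\mu_m$ and the conjugations in ${\rm Ad}\,K$ have convergent subsequences.

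### 2.2 Projection of an Elliptic Orbit

We treat the two kinds of evolution together. We write $(\epsilon,\omega)=(1,2\pi)$ in the cyclic case and $(\epsilon,\omega)=(-1,\pi)$ in the noncyclic case.

For $\lambda\in\mathfrak t$ put $w=e^\lambda$ and

$$\mathfrak c=\{Y\in\mathfrak k:{\rm Ad}(w)Y=Y\},\qquad \mathfrak q=\{Q\in\mathfrak p:{\rm Ad}(w)Q=\epsilon Q\}. \tag{2.5}$$

Then $\mathfrak h=\mathfrak c\oplus\mathfrak q$ is a reductive subalgebra closed under $\dagger$, and $\mathfrak t\subset\mathfrak c$. Let $C$ be the identity component of the centralizer of ${\rm Ad}(w)$ in ${\rm Ad}\,K$. It is compact and has Lie algebra $\mathfrak c$. Let $O$ be the orbit of $\lambda$ under the connected group generated by ${\rm ad}\,\mathfrak h$.

Since $\lambda$ is semisimple, $O$ is a closed embedded submanifold of $\mathfrak h$ [24]. Invariance of $B$ gives

$$|P_0|^2=|A|^2-|\lambda|^2\qquad\text{for }A+P_0\in O,\ A\in\mathfrak c,\ P_0\in\mathfrak q. \tag{2.6}$$

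We shall use the *convexity theorem* [21, Theorem 1.1]. Suppose a compact connected Lie group acts on a connected symplectic manifold with a proper moment map. Then the image of that map meets a closed Weyl chamber in a convex set.

**Lemma 1.** *If $A+P_0\in O$ as in (2.6), then $A$ is $C$-conjugate to $\lambda+\mu$ for some $\mu\in\mathfrak t$ with*

$$\langle\lambda,\mu\rangle\ge\omega\,\nu(\mu). \tag{2.7}$$

The cone inclusion used in the proof is an instance of Sjamaar's local description of moment polyhedra [25]. It is the classical analogue of known results on $K$-types [26,27]; see also [28] for holomorphic orbits. We derive it in the form needed here.

*Proof.* The form $B$ identifies $O$ with a coadjoint orbit. With a suitable sign of the symplectic form, the moment map of $C$ is $A+P_0\mapsto A$. It is proper by (2.6), since $O$ is closed.

Choose a closed Weyl chamber of $C$ containing $\lambda$, and let $\lambda+\mu$ be the conjugate of $A$ in this chamber. By convexity, for each $0<s\le1$ there is a point

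$$X_s=\lambda+s\mu+P_s\in O,\qquad P_s\in\mathfrak q .$$

Equation (2.6) gives $|P_s|^2=O(s)$, so $X_s-\lambda=O(s^{1/2})$.

Let $\mathfrak m=[\lambda,\mathfrak h]$. This space is closed under $\dagger$, and the skew operator ${\rm ad}\,\lambda$ is invertible on it. Hence $W\mapsto e^{{\rm ad}W}\lambda$, with $W\in\mathfrak m$, is a chart of $O$ near $\lambda$. For small $s$ we can therefore write $X_s=e^{{\rm ad}(Y+Z)}\lambda$, where $Y\in\mathfrak m\cap\mathfrak c$ and $Z\in\mathfrak m\cap\mathfrak q$ are both $O(s^{1/2})$. The $\mathfrak c$-component of this equation is

$$s\mu=[Y,\lambda]+\tfrac12[Y,[Y,\lambda]]+\tfrac12[Z,[Z,\lambda]]+O(s^{3/2}). \tag{2.8}$$

All terms other than $[Y,\lambda]$ are $O(s)$. Thus $Y=O(s)$, and the second term on the right is $O(s^2)$.

We take the scalar product with $\tau\in\mathfrak t$. The first term on the right drops out because $[\tau,\lambda]=0$. Since ${\rm ad}\,Z$ is symmetric,

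$$\langle\tau,[Z,[Z,\lambda]]\rangle=\langle[\tau,Z],[\lambda,Z]\rangle=\sum_\beta\langle\beta,\tau\rangle\langle\beta,\lambda\rangle|Z_\beta|^2 .$$

The sum runs over the weight planes of $\mathfrak q$, and the sign of each $\beta$ is chosen so that $\langle\beta,\lambda\rangle\ge0$. It follows that

$$\mu=\sum_\beta\frac{\langle\beta,\lambda\rangle|Z_\beta|^2}{2s}\,\beta+O(s^{1/2}).$$

A finitely generated cone is closed. Letting $s\to0$, we obtain $\mu=\sum n_\beta\beta$ with $n_\beta\ge0$, where only weights of $\mathfrak q$ with $\langle\beta,\lambda\rangle>0$ occur.

On each of these planes ${\rm Ad}(w)$ is the rotation by $\langle\beta,\lambda\rangle$, and it equals $\epsilon$. So $\langle\beta,\lambda\rangle$ is a positive multiple of $2\pi$ if $\epsilon=1$, and a positive odd multiple of $\pi$ if $\epsilon=-1$. In both cases it is at least $\omega$. Therefore $\langle\lambda,\mu\rangle\ge\omega\sum n_\beta\ge\omega\nu(\mu)$. ∎

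## Chapter 3. General Theory of the Minimal Length

### 3.1 Stationary Paths

The end point $g(1)$ is a smooth and weakly sequentially continuous function of $P\in L^2$ [18]. Its variation is

$$\delta g(1)\,g(1)^{-1}=\int_0^1{\rm Ad}(g(t))\,\delta P(t)\,dt. \tag{3.1}$$

We replace the constraint on the holonomy by a smooth penalty. This avoids abnormal extremals.

**Lemma 2.** *Let $P$ be a local minimizer of $E+\varphi(\kappa(g(1)))$, either among cyclic paths ($\epsilon=1$) or among all paths ($\epsilon=-1$). Assume that $\varphi$ is smooth near the holonomy $k$ of $P$. Then there are $A\in\mathfrak k$ and $P_0\in\mathfrak p$ such that, with $X=A+P_0$,*

$$P(t)={\rm Ad}(e^{tA})P_0,\qquad g(t)=e^{tX}e^{-tA}, \tag{3.2}$$

$$\langle A,Y\rangle=\tfrac12\,\frac{d}{ds}\varphi(e^{sY}k)\Big|_{s=0}\qquad(Y\in\mathfrak k). \tag{3.3}$$

*Moreover, there are $\lambda\in\mathfrak k$ and $Z\in\mathfrak p$ such that, with $w=e^\lambda$,*

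$$X={\rm Ad}(e^Z)\lambda,\qquad w=ke^A,\qquad{\rm Ad}(w)Z=\epsilon Z. \tag{3.4}$$

*Proof.* Write $S(g)$ for the exponent in the polar decomposition. In the cyclic case the constraint $S(g(1))=0$ is regular. Otherwise (3.1) would give a nonzero $X_0\in\mathfrak p$ with $B(X_0,{\rm Ad}(g(t))\mathfrak p)=0$ for all $t$, which is impossible at $t=0$. So there is a Lagrange multiplier $\Lambda\in\mathfrak p$. In the noncyclic case we set $\Lambda=0$.

Define $X\in\mathfrak g$ by

$$B(X,V)=-\tfrac12\frac{d}{ds}\Big[\varphi\big(\kappa(e^{sV}g(1))\big)+\big\langle\Lambda,S(e^{sV}g(1))\big\rangle\Big]_{s=0},\qquad V\in\mathfrak g. \tag{3.5}$$

By (3.1), stationarity means that $P(t)$ is the $\mathfrak p$-component of $M(t)={\rm Ad}(g(t))^{-1}X$.

Let $A(t)$ be the $\mathfrak k$-component of $M(t)$. Then $\dot M=[M,P]=[A,P]$ lies in $\mathfrak p$. Hence $A$ is constant and $\dot P=[A,P]$, which gives (3.2). Taking $V=Y\in\mathfrak k$ in (3.5) gives (3.3). We put $k'=ke^A$ and turn to (3.4).

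*Cyclic case.* Here $e^X=k'\in K$, so the orbit $e^{tX}K$ is periodic. By fact c, the group $\{e^{tX}\}$ fixes a point $e^ZK$ with $Z\in\mathfrak p$. Thus $\lambda={\rm Ad}(e^{-Z})X$ belongs to $\mathfrak k$. The relation $e^Zwe^{-Z}=k'$ can be written as

$$e^Zw=e^{{\rm Ad}(k')Z}k'.$$

Uniqueness of the polar decomposition gives $w=k'$ and ${\rm Ad}(w)Z=Z$.

*Noncyclic case.* Write $g(1)=e^{2Z}k$. For $Q\in\mathfrak p$ and $V={\rm Ad}(e^Z)Q$ we have $e^{sV}g(1)=e^Ze^{sQ}e^Zk$. By fact a, the unitary factor of this element is $k$ for all $s$. Equation (3.5) then gives $B(X,{\rm Ad}(e^Z)\mathfrak p)=0$, so again $\lambda={\rm Ad}(e^{-Z})X\in\mathfrak k$.

The relation $e^Zwe^{-Z}=e^X=e^{2Z}k'$ can be written as

$$e^{-{\rm Ad}(w)Z}w=e^Zk'.$$

Hence $w=k'$ and ${\rm Ad}(w)Z=-Z$. ∎

### 3.2 The Inequality for Cyclic and Noncyclic Evolution

**Theorem 1.** *Every path with holonomy $k$ satisfies $L^2\ge F_\pi(k)$. Every cyclic path with holonomy $k$ satisfies $L^2\ge F_{2\pi}(k)$.*

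*Proof.* Consider first a path as in Lemma 2. After conjugating it by an element of $K$, we may assume $\lambda\in\mathfrak t$. By (3.4), $Z\in\mathfrak q$ and therefore $X\in O$. Lemma 1 gives

$$A={\rm Ad}(c)(\lambda+\mu),$$

where $c\in K$ is a product of exponentials of elements of $\mathfrak c$. In particular $c$ commutes with $w$. Consequently

$$k=we^{-A}=c\,e^{\lambda}e^{-\lambda-\mu}c^{-1}=c\,e^{-\mu}c^{-1}.$$

By (2.6) and (2.7),

$$E=|P_0|^2=|\mu|^2+2\langle\lambda,\mu\rangle\ge|\mu|^2+2\omega\nu(\mu)\ge F_\omega(k). \tag{3.6}$$

Now take an arbitrary path of constant speed, with length $L$ and holonomy $k$. Choose a smooth $\varphi\ge0$ on $K$ that vanishes only at $k$ and equals 1 outside a compact set.

For each integer $m\ge1$, minimize $E+m\varphi(\kappa(g(1)))$ over cyclic paths or over all paths, according to the case. A minimizer $P_m$ exists by weak compactness in $L^2$. Its holonomy $k_m$ satisfies

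$$E(P_m)+m\varphi(k_m)\le L^2 .$$

Hence $k_m\to k$, and (3.6) gives $F_\omega(k_m)\le L^2$. The result follows from the lower semicontinuity of $F_\omega$. ∎

**Corollary 1.** *Inequality (1.1) holds for Hermitian $N\times N$ matrices $P(t)$, for every $N$.*

*Proof.* Removing the trace of $P$ does not increase $L$ and does not change $k$. It also keeps a cyclic path cyclic. So we may take $G=SL(N,\mathbb C)$.

Write $\mu=i\,{\rm diag}(\mu_1,\dots,\mu_N)$. In these coordinates the weights are the vectors $e_j-e_l$, so $\nu(\mu)\ge\frac12\sum|\mu_j|$. Suppose $e^\mu$ is conjugate to $k$. After ordering, $\mu_j$ is congruent modulo $2\pi$ to the eigenphase $\theta_j\in(-\pi,\pi]$ of $k$, and so $|\mu_j|\ge|\theta_j|$. Therefore

$$F_\omega(k)\ge\sum_j|\theta_j|(|\theta_j|+\omega),$$

which is the right side of (1.1). ∎

### 3.3 Exact Minima

We use the complex form of $Sp(2n,\mathbb R)$, in which

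$$P=\begin{pmatrix}0&\xi\\ \bar\xi&0\end{pmatrix},\quad\xi=\xi^T,\qquad k=\begin{pmatrix}U&0\\0&\bar U\end{pmatrix},\quad U\in U(n). \tag{3.7}$$

In the universal cover, a holonomy is a pair $(U,\Theta)$. Here $\Theta\in\mathbb R$ is the argument of $\det U$, followed continuously along the path.

**Theorem 2.** *Let $\omega=2\pi$ for cyclic paths and $\omega=\pi$ for arbitrary paths.*

*(a) Let $G$ be $Sp(2n,\mathbb R)$, $SL(n,\mathbb R)$ or $Sp(2n,\mathbb C)$. For every $k\in K$, the least length of a path with holonomy $k$ is given by*

$$L_{\min}^2=\|\log k\|_2^2+\omega\|\log k\|_1. \tag{3.8}$$

*The same holds in $SL(N,\mathbb C)$ when the spectrum of $k$, with multiplicities, is invariant under complex conjugation.*

*(b) In the universal cover of $Sp(2n,\mathbb R)$,*

$$L_{\min}^2=2\min\sum_{j=1}^n|\mu_j|(|\mu_j|+\omega). \tag{3.9}$$

*The minimum is over real $\mu_j$ such that the $e^{i\mu_j}$ are the eigenvalues of $U$ and $\sum_j\mu_j=\Theta$.*

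*Proof.* The lower bound in (a) is Corollary 1.

For (b), write $\mu=i\,{\rm diag}(\mu_1,\dots,\mu_n,-\mu_1,\dots,-\mu_n)$, so that $|\mu|^2=2\sum\mu_j^2$. The entry $\xi_{jl}$ rotates with angular velocity $\mu_j+\mu_l$. The weights therefore have coordinates $\pm(e_j+e_l)/2$, and $\nu(\mu)=\sum|\mu_j|$. Theorem 1 gives the lower bound in (3.9).

To attain the bounds we use the known circular extremal of $SU(1,1)$ [14,15]. For real $\theta\neq0$ put

$$a=-\theta-\frac\omega2\,{\rm sgn}\,\theta,\qquad c=\sqrt{|\theta|(|\theta|+\omega)},\qquad P(t)=\begin{pmatrix}0&ce^{2iat}\\ce^{-2iat}&0\end{pmatrix}. \tag{3.10}$$

For $\theta=0$ take $P=0$. The path (3.10) has the form (3.2) with $A={\rm diag}(ia,-ia)$ and $X^2=c^2-a^2=-\omega^2/4$. Hence

$$g_{11}(t)=\Big(\cos\frac{\omega t}2+\frac{2ia}\omega\sin\frac{\omega t}2\Big)e^{-iat},\qquad g_{12}(t)=\frac{2c}{\omega}\sin\frac{\omega t}2\;e^{iat}.$$

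In $SU(1,1)$ the phase of the unitary polar factor is $\arg g_{11}$. Its continuous value at $t=1$ is $\frac\omega2\,{\rm sgn}\,a-a=\theta$. For $\omega=2\pi$ we have $g_{12}(1)=0$, so the path is cyclic. Its speed is constant, with $|P|^2=2|\theta|(|\theta|+\omega)$.

In each case of (a), $k$ is $K$-conjugate to a direct sum of $2\times2$ blocks with eigenvalues $e^{\pm i\theta_j}$, $|\theta_j|\le\pi$, and possibly a fixed coordinate. Each block belongs to a copy of $SU(1,1)$ in $G$. For $SL(n,\mathbb R)$ this uses the unitary equivalence of $SU(1,1)$ with $SL(2,\mathbb R)$.

Run (3.10) in all blocks at the same time and conjugate back. The squared speeds add, and we obtain (3.8). The same construction with the minimizing $\mu_j$ in place of $\theta_j$ gives (3.9). ∎

Theorem 1 is stronger than (1.1), and it can also be attained by paths that couple the modes. For example, in $SU(2,1)$ take $0\le\theta\le\pi$ and

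$$A=i(2\pi+\theta)\,{\rm diag}(1,-1,0),\qquad P_0=p\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix},\qquad 2p^2=\theta(\theta+4\pi).$$

The eigenvalues of $X=A+P_0$ are $0$ and $\pm2\pi i$. So (3.2) is cyclic, with $k={\rm diag}(e^{-i\theta},e^{i\theta},1)$ and $L^2=2\theta(\theta+4\pi)$. The weights are $\pm(e_1-e_3)$ and $\pm(e_2-e_3)$, which gives $\nu(\mu)=|\mu_1|+|\mu_2|$. Hence $L^2=F_{2\pi}(k)$, and this path is a shortest one.

### 3.4 Uniqueness

**Theorem 3.** *Let $G$ be $Sp(2n,\mathbb R)$ or $SL(n,\mathbb R)$, and suppose $k$ has no eigenvalue $\pm1$. Then every shortest path with holonomy $k$, cyclic or noncyclic, is the one constructed in Theorem 2(a), up to reparametrization and conjugation by an element of $K$ commuting with $k$.*

*Proof.* Let $N$ be the size of the matrices. Write $\log k=iT$ and $\sigma={\rm sgn}\,T$. The function

$$\mathcal E(k)={\rm tr}\,T^2+\omega\,{\rm tr}\,|T|$$

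is smooth near the given $k$. Its derivative along $e^{sY}k$ is $\langle i(2T+\omega\sigma),Y\rangle$, and $i(2T+\omega\sigma)$ lies in $\mathfrak k$.

By Corollary 1, $E-\mathcal E\ge0$ for all paths of the class considered. A shortest path of constant speed has $E-\mathcal E=0$. So Lemma 2 applies with $\varphi=-\mathcal E$, and gives

$$A=-i\Big(T+\frac\omega2\sigma\Big),\qquad e^\lambda=ke^A=e^{-i\omega\sigma/2}.$$

Every eigenvalue of $\lambda$ therefore has modulus at least $\omega/2$. On the other hand,

$$|\lambda|^2=|A|^2-\mathcal E(k)=N\omega^2/4 .$$

Thus all these moduli equal $\omega/2$, and $X^2=-\omega^2/4$. The anti-Hermitian and Hermitian parts of this equation are

$$AP_0+P_0A=0,\qquad P_0^2=T^2+\omega|T|. \tag{3.11}$$

For $Sp(2n,\mathbb R)$, take $U$ diagonal. The first equation says that $\xi(0)$ is block diagonal with respect to the eigenspaces of $U$. The second says that each block is $c$ times a symmetric unitary matrix, with $c$ as in (3.10). By Takagi's factorization each block is $cVV^T$ with $V$ unitary. These matrices $V$ provide the required conjugation.

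For $SL(n,\mathbb R)$, consider an eigenspace of $A^2$ with eigenvalue $-a^2$. On it $J=A/|a|$ is an orthogonal complex structure, and $P_0/c$ is a symmetric involution anticommuting with $J$. Take an orthonormal basis $f_j$ of its $+1$ eigenspace. The planes spanned by $f_j$ and $Jf_j$ reduce $A$ and $P_0$ to the real form of (3.10). Any two such bases are related by a rotation commuting with $J$, and hence with $k$. ∎

## Chapter 4. Applications to Optical and Atomic Systems

### 4.1 Multimode Squeezed Light

Consider $n$ modes and a family of Gaussian unitaries satisfying

$$\frac{d\hat U}{dt}=\hat U\hat Q(t),\qquad\hat Q=\frac12\sum_{j,l}\big(\xi_{jl}\,a_j^\dagger a_l^\dagger-\bar\xi_{jl}\,a_ja_l\big). \tag{4.1}$$

The associated Bogoliubov matrix obeys (2.2) with (3.7); see [29] for this formalism. Replacing $t$ by $1-t$ gives the usual ordering of the Schrödinger equation, with the same final operator and the same length.

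The generator changes the photon number by two. Thus every subspace of fixed photon number is parallel transported and acquires no dynamical phase. At the end,

$$\hat U(1)=\hat S\,e^{i\Theta/2}\,\Gamma(U).$$

Here $\hat S$ is a pure squeezer, and $\Gamma(U)$ is the passive interferometer that acts as $U$ on one photon.

For a cyclic path $\hat S=1$. The vacuum then has Berry phase $\Theta/2$, and the one-photon space has holonomy $e^{i\Theta/2}U$. For an open path, the compressions of $\hat S$ to these two spaces are positive definite, so the same quantities are the Pancharatnam phases.

We measure the *total squeezing* by

$$R=\int_0^1({\rm tr}\,\xi^\dagger\xi)^{1/2}dt=L/\sqrt2 .$$

For one mode, $R$ is the sum of the successive squeezing parameters. For any $n$, the Fubini–Study length of the curve $\hat U(t)|0\rangle$ is $R/\sqrt2$. If $U$ has eigenphases $\theta_j\in(-\pi,\pi]$, Theorem 2 gives

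$$R_{\min}^2=\sum_{j=1}^n|\theta_j|(|\theta_j|+2\pi)\quad\text{(cyclic)},\qquad R_{\min}^2=\sum_{j=1}^n|\theta_j|(|\theta_j|+\pi)\quad\text{(noncyclic)}. \tag{4.2}$$

If $\Theta$ is also prescribed, (3.9) applies, however large $\Theta$ is.

The optimum is reached by squeezing each eigenmode of $U$ at a constant rate with a uniformly rotating pump phase. Two-mode squeezing between the eigenmodes cannot lower the cost. Additional modes cannot lower it either, since they only add nonnegative terms to (4.2).

### 4.2 Sequences of Partial Polarizers

Once a scalar attenuation is factored out, a partial polarizer is a positive matrix $e^{P}$. A finite sequence of polarizers is a path with piecewise constant $P$. Suppose $e^{P_1}\cdots e^{P_m}$ is a real rotation of $n$ modes with rotation angles $\theta_j\in[0,\pi]$. Corollary 1 gives

$$\Big(\sum_{l=1}^m\|P_l\|_2\Big)^2\ge2\sum_{j=1}^{\lfloor n/2\rfloor}\theta_j(\theta_j+2\pi). \tag{4.3}$$

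The right side cannot be increased by a bound valid for all $m$. To see this, replace each circle (3.10) by a regular hyperbolic $m$-gon of the same area, and traverse the polygons simultaneously. The holonomy is unchanged, and the length tends to the bound as $m\to\infty$. The limit is a linear dichroism of constant strength whose axes rotate uniformly.

The four-element cycle of [5,6], described in [3, Section 4.4], has parameters with $\tanh r=\sinh s$. It rotates by $\theta$, where $\sin2\theta=\tanh^2r$, and it has $L/\sqrt2=r+s$. For small $\theta$ this exceeds the minimum by the factor $2/\sqrt\pi$. As $\theta\to\pi/4$ it diverges, whereas the minimum tends to $3\pi/4$.

Theorem 2 also evaluates the rotation-constrained moment distance of [19] when the two means agree and the two covariances agree. The action there is then $E/2$. So the squared distance is $\sum_j\theta_j(\theta_j+2\pi)$, summed over the rotation angles, in every dimension.

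### 4.3 An $n$-Level Atom with a Drive of Zero Mean

A drive with zero time average acts only through the noncommutativity of the Hamiltonian at different times. Its propagator depends only on the closed curve $\int_0^tH\,dt'$, as in the problem of a ball rolling around a closed track [30].

**Theorem 4.** *Let $H(t)$ be an integrable $n\times n$ Hamiltonian with $\int_0^1H\,dt=0$, and take $\hbar=1$. Let $\theta_j\in(-\pi,\pi]$ be the eigenphases of its propagator. Then*

$$\Big(\int_0^1\|H\|_2\,dt\Big)^2\ge\sum_{j=1}^n|\theta_j|(|\theta_j|+2\pi). \tag{4.4}$$

*Equality is attainable for every propagator in $SU(n)$ whose spectrum is invariant under complex conjugation.*

*Proof.* Put $Q(t)=-iH(1-t)$ and solve $\dot u=uQ$ with $u(0)=1$. Then $u(1)$ is the propagator.

The right side of (4.4) is continuous on $U(n)$. By the penalty argument of Theorem 1, it suffices to treat minimizers of $\int|Q|^2dt+\varphi(u(1))$ under the linear constraint $\int Q\,dt=0$.

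Stationarity gives $Q={\rm Ad}(u^{-1})A-\lambda$ for constant anti-Hermitian matrices $A$ and $\lambda$. Hence

$$u(t)=e^{tA}e^{-t\lambda},\qquad Q(t)={\rm Ad}(e^{t\lambda})(A-\lambda).$$

Take $\lambda=i\,{\rm diag}(\lambda_1,\dots,\lambda_n)$ with $\lambda_1\ge\dots\ge\lambda_n$. The zero-mean condition forces $(A-\lambda)_{jl}=0$ unless $\lambda_j-\lambda_l$ is a nonzero multiple of $2\pi$.

Write $A-\lambda=M-M^\dagger$ with $M$ strictly upper triangular, and set

$$X=\lambda+2M=A+P_0,\qquad P_0=M+M^\dagger .$$

The matrix $X$ is block triangular with distinct scalar diagonal blocks, so it is diagonalizable. It couples only indices with equal $e^{i\lambda_j}$. Therefore $e^X=e^\lambda$.

It follows that $g(t)=e^{tX}e^{-tA}$ is a cyclic path with Hermitian generator and end point $e^\lambda e^{-A}=u(1)^{-1}$. Its length is $|P_0|=|A-\lambda|=|Q|$. Corollary 1 now gives (4.4).

For equality, drive each pair of levels with

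$$H=c(\sigma_x\cos2\pi t+\sigma_y\sin2\pi t),\qquad c^2=|\theta|(|\theta|+2\pi).$$

In the rotating frame the energies are $\pm\sqrt{c^2+\pi^2}=\pm(|\theta|+\pi)$. The change of frame contributes $-1$ at $t=1$, so the propagator has eigenvalues $e^{\pm i\theta}$. A direct sum of such drives, followed by a constant change of basis, gives the required propagator. ∎

## Chapter 5. Summary and Discussion

In Chapter 2 the projection of an elliptic orbit was controlled by the weights of $\mathfrak p$. In Chapter 3 this gave an inequality between length and holonomy for every symmetric space of noncompact type. The Berry and Pancharatnam cases differ only in the smallest allowed frequency, which is $2\pi$ for the first and $\pi$ for the second.

The inequality solves the isoholonomic problem for all holonomies in $Sp(2n,\mathbb R)$, its universal cover, $SL(n,\mathbb R)$ and $Sp(2n,\mathbb C)$. In Chapter 4 it gave the least squeezing for a multimode geometric phase and the least dichroism for a rotation. It also gave a sharp bound for drives of zero mean.

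For other groups Theorem 1 is a lower bound, and we do not claim that it is attained for every holonomy. In the noncyclic problem we have left the final squeezing free. We have not determined the minimum when this squeezing is also prescribed, or when the number of optical elements is fixed.
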